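\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\br}{\mathbf{r}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\height}{\operatorname{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\bad}{\operatorname{Bad}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Bounded trajectories along $C^1$ curves]{Bounded trajectories along $C^{1}$ curves over number fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Einsiedler, Ghosh and Lytle that bounded trajectories in $\SL_2(\O_K)\backslash\SL_2(K_S)$ form a winning set along suitable $C^1$ curves. The strategy treats one embedding of $K$ at a time and avoids one small set per move. It also proves their weighted theorem for real quadratic fields.
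\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real number $x$ is called \emph{badly approximable} when $|q|\,|qx+p|$ stays away from zero as $p$ and $q\neq0$ run through the integers. Schmidt \cite{S} proved that these numbers form a winning set for a game which now bears his name. The reason is that fractions with small denominators are far apart, so that at each scale there is only one fraction to avoid. Einsiedler, Ghosh and Lytle \cite{EGL} extended the result to curves over number fields. Our purpose is to show that their theorem follows from Schmidt's reasoning, applied to each embedding separately, and one monotonicity observation.

\subsection{Schmidt's game}

Fix $0<\alpha,\beta<1$ and $W\subset[0,1]$. Players A and B take turns choosing nondegenerate closed intervals
\[
[0,1]\supset A_0\supset B_0\supset A_1\supset B_1\supset\cdots,\qquad |B_k|=\alpha|A_k|,\quad |A_{k+1}|=\beta|B_k|,
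\]
and Player B wins if their common point $x_\infty$ belongs to $W$.\footnote{One may also play with balls of the metric space $[0,1]$, which can be truncated at $0$ or $1$. For $\alpha<1/2$ this makes no difference to our arguments: once the radius is at most $1/2$, Player B can move into $(0,1)$, and no later ball is truncated.} The set $W$ is \emph{$\alpha$-winning} if Player B can force a win for every $\beta$, and \emph{winning} if this holds for some $\alpha$. By \cite{S}, winning sets have Hausdorff dimension $1$, and the $\alpha$-winning sets are closed under countable intersection.

\subsection{Approximation in number fields}

Throughout, $K$ is a number field of degree $d$, with ring of integers $\O_K$ and set of infinite places $S$. We regard $\O_K$ as a lattice in $K_S=K\otimes_\Q\R$. Let $\Sigma$ be the set of \emph{all} $d$ embeddings of $K$ into $\C$, so that each complex place is represented twice. Every $\sigma\in\Sigma$ extends to a homomorphism $z\mapsto z^\sigma$ of $\R$-algebras from $K_S$ to $\C$, and we put $\|z\|=\max_\sigma|z^\sigma|$. Pairs, in $\C^2$ or in $K_S^2$, are row vectors and carry the maximum norm. The set of $K$-badly approximable vectors is
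\[
\bad(K)=\Bigl\{z\in K_S : \inf_{p,q\in\O_K,\ q\neq0}\|q\|\,\|qz+p\|>0\Bigr\}.
\]
Write $G=\SL_2(K_S)$, $\Gamma=\SL_2(\O_K)$ and
\[
u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}\quad(z\in K_S),\qquad
g_t=\begin{pmatrix}e^{-t}&0\\0&e^{t}\end{pmatrix}\quad(t\geq0).
\]
A point $\Lambda\in\Gamma\backslash G$ has \emph{bounded trajectory} if $\{\Lambda g_t:t\geq0\}$ is relatively compact.

\subsection{Main results}

For a map $\phi:[0,1]\to K_S$ we write $\phi_\sigma(x)=\phi(x)^\sigma$.

\begin{theorem}\label{thm:main1}
Let $\phi:[0,1]\to K_S$ be of class $C^1$, and suppose that
\begin{equation}\label{eq:hyp}
\bigl|\{\sigma\in\Sigma:\phi_\sigma'(x)\neq0\}\bigr|\geq d/2
\end{equation}
for all $x$ outside a finite or countable set $F$. Then for every $\Lambda=\Gamma g\in\Gamma\backslash G$ and every $0<\alpha<1/2$, the set
\[
\{x\in[0,1]:\Lambda u(\phi(x))\text{ has bounded trajectory under }g_t\}
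\]
is $\alpha$-winning. In particular its Hausdorff dimension is $1$.
\end{theorem}

This contains \cite[Theorem 1.1]{EGL}, where $F$ is finite and the inequality \eqref{eq:hyp} is strict. Taking $\Lambda=\Gamma$ and applying Lemma \ref{lem:dani} below, we obtain:

\begin{corollary}\label{cor:main1}
For $\phi$ and $\alpha$ as above, $\phi^{-1}(\bad(K))$ is $\alpha$-winning.
\end{corollary}

The same proof gives the following form of \cite[Theorem 1.3]{EGL}.

\begin{theorem}\label{thm:main2}
Suppose that $K$ is real quadratic with $\Sigma=\{\sigma,\sigma'\}$. Given weights $r_\sigma\geq r_{\sigma'}\geq0$ with sum $1$, let $g(\br)_t\in G$ have component $\operatorname{diag}(e^{-r_\tau t},e^{r_\tau t})$ at $\tau\in\Sigma$. If $\phi:[0,1]\to K_S$ is $C^1$ and $\phi'_\sigma$ has at most countably many zeros, then the conclusion of Theorem \ref{thm:main1} holds with $g(\br)_t$ in place of $g_t$.
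\end{theorem}

\noindent Remarks:
\begin{enumerate}
\item Several ingredients come from \cite{EGL}: the height function (see also \cite{KT}), the use of an integral determinant to show that vectors of small height are proportional, the insight that expansion at half of the embeddings offsets contraction at the rest, and the move to one end of the interval. We use no result of that paper without proof.

\item The strategy of \cite{EGL} selects a short vector and follows it through several rounds. It bounds the angles of this vector with the contracting directions, lets the places vote on each move, and allows for a waiting time during which other short vectors may appear. This is done for lines first and then adapted to curves. All of these steps are replaced here by the sets $E_\sigma$ of \S\ref{sec:lemmas}. Each of them is locally thin in one coordinate, and outside them a small height cannot decrease at all. Player B never has to choose or remember a vector, and the curve enters only through Lipschitz bounds.

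\item The closest later work is that of Kleinbock and Ly \cite{KL}. They prove that $\bad(K)$ is winning for a game on $K_S$ in which neighborhoods of certain affine subspaces are deleted. They then pass to curves by means of diffuse sets and an inheritance property. For $\Lambda=\Gamma$ this allows countable $F$ and gives absolute winning in the sense of McMullen \cite{M}. Our argument gives absolute winning directly, for every $\Lambda$; see \S\ref{sec:absolute}.

\item The case of equality in \eqref{eq:hyp} already appears for lines in \cite[\S4.1]{EGL}, and for $\Lambda=\Gamma$ it is implicit in \cite[Theorem 1.3]{KL}. In the other direction, if more than $d/2$ of the $\phi_\sigma$ vanish identically, then the curve misses $\bad(K)$ altogether \cite{KL}.

\item Bounded orbits are known to form hyperplane absolute winning sets for products of copies of $\SL_2(\R)$ \cite{AGGL}, and a recent preprint \cite{W} treats arbitrary Lie groups. That property does not imply Theorem \ref{thm:main1}, since it gives no information on curves contained in a hyperplane.
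\end{enumerate}

Sections \ref{sec:mahler} and \ref{sec:dani} contain standard facts, with proofs. The argument proper is in \S\ref{sec:lemmas} and \S\ref{sec:proof1}.

\section{Mahler's criterion}\label{sec:mahler}

We need the following half of Mahler's criterion.

\begin{lemma}\label{lem:mahler}
Let $c>0$. The cosets $\Gamma h$ such that $\|v\|\geq c$ for all nonzero $v\in\O_K^2h$ form a relatively compact subset of $\Gamma\backslash G$.
\end{lemma}

\begin{proof}
The lattices $\O_K^2h\subset K_S^2\cong\R^{2d}$ all have the same covolume. By Minkowski's second theorem \cite[Chapter VIII]{C}, the product of the successive minima of a lattice is at most a fixed multiple of its covolume. So for $h$ as in the statement, $\O_K^2h$ contains $2d$ linearly independent vectors of norm at most $C=C(K,c)$. Two of them are independent over $K$. They are the rows of $Ph$ for some $P\in\Mat_2(\O_K)$ with $D=\det P\neq0$.

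As $\|D\|=\|\det(Ph)\|\leq2C^2$, only finitely many pairs $(D,\,P\bmod D)$ occur. Fix one matrix $P_0$ giving each such pair. If $P$ and $P_0$ give the same pair, then $\adj(P_0)P\equiv\adj(P_0)P_0\equiv0\pmod D$, so that $\gamma=P_0^{-1}P\in\Gamma$. The representative $\gamma h=P_0^{-1}(Ph)$ of $\Gamma h$ then lies in a fixed compact subset of $G$.
\end{proof}

The \emph{height} of $v\in K_S^2$ is
\[
\height(v)=\prod_{\sigma\in\Sigma}\|v^\sigma\|.
\]
Since $\height(v)\leq\|v\|^d$, a lower bound for heights is enough to apply Lemma \ref{lem:mahler}. Moreover, for each fixed $h\in G$,
\begin{equation}\label{eq:positive}
\inf\{\height(v):v\in\O_K^2h,\ v\neq0\}>0.
\end{equation}
Indeed, a nonzero $a\in\O_K^2$ has a coordinate whose field norm is a nonzero integer. Hence $1\leq\height(a)\leq C_h\height(ah)$, where $C_h$ is the product of the operator norms of the matrices $(h^\sigma)^{-1}$.

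\section{Dani's correspondence}\label{sec:dani}

The next lemma is one direction of the correspondence of \cite{D}, in the form given in \cite[\S3]{EGL}. It is needed only for Corollary \ref{cor:main1}.

\begin{lemma}\label{lem:dani}
If $\Gamma u(z)$ has bounded trajectory, then $z\in\bad(K)$.
\end{lemma}

\begin{proof}
The trajectory has representatives in a compact subset of $G$. Hence there is $0<c\leq1$ with $\max\{e^{-t}\|q\|,e^t\|qz+p\|\}\geq c$ for all $t\geq0$ and all nonzero $(q,p)\in\O_K^2$. If $q\neq0$, then $\|q\|\geq1$ and we may take $e^t=2\|q\|/c$. This yields $\|q\|\,\|qz+p\|\geq c^2/2$.
\end{proof}

\section{The sets to be avoided}\label{sec:lemmas}

Fix $\Lambda=\Gamma g$ and put $L=\O_K^2g$. For $v=(q,p)\in L$, $z\in K_S$ and $t\geq0$, write
\[
v(z,t)=v\,u(z)g_t=\bigl(e^{-t}q,\ e^t(qz+p)\bigr).
\]
For $\sigma\in\Sigma$ and $\delta>0$, let $E_\sigma(t,\delta)$ be the set of $z\in K_S$ for which some $v=(q,p)\in L$ satisfies
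\begin{equation}\label{eq:E}
\height(v(z,t))<\delta\qquad\text{and}\qquad |q^\sigma z^\sigma+p^\sigma|<e^{-2t}|q^\sigma|.
\end{equation}
In words, $v(z,t)$ has small height, and at $\sigma$ its contracting coordinate is the larger one.

The first lemma says that $E_\sigma(t,\delta)$ is locally thin in the coordinate $\sigma$.

\begin{lemma}\label{lem:thin}
Let $R>0$ and $\delta=(2+R)^{-d/2}$. If $z_1,z_2\in E_\sigma(t,\delta)$ and $\|z_1-z_2\|\leq Re^{-2t}$, then $|z_1^\sigma-z_2^\sigma|<2e^{-2t}$.
\end{lemma}

\begin{proof}
Choose $v_i=(q_i,p_i)\in L$ satisfying \eqref{eq:E} at $z_i$, and put $w_i=v_i(z_i,t)$. Since $\det g=1$, the determinant $D=q_1p_2-q_2p_1$ belongs to $\O_K$. From the identity
\[
D=q_1(q_2z_2+p_2)-q_2(q_1z_1+p_1)+q_1q_2(z_1-z_2)
\]
we get, for every $\tau\in\Sigma$,
\begin{equation}\label{eq:det}
|D^\tau|\leq\bigl(2+e^{2t}\|z_1-z_2\|\bigr)\|w_1^\tau\|\,\|w_2^\tau\|.
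\end{equation}
Multiplying over $\tau$ gives $|N_{K/\Q}(D)|<(2+R)^d\delta^2=1$, so $D=0$. By \eqref{eq:E}, each $q_i^\sigma$ is nonzero and $z_i^\sigma$ is at distance less than $e^{-2t}$ from $-p_i^\sigma/q_i^\sigma$. These two fractions are equal because $D=0$.
\end{proof}

The second lemma says that it suffices to avoid these sets for half of the embeddings.

\begin{lemma}\label{lem:bounded}
Let $T\subset\Sigma$ with $|T|\geq d/2$, let $\delta>0$, and let $0\leq t_0<t_1<\cdots$ tend to infinity with $t_{n+1}-t_n\leq\ell$ for all $n$. If $z\notin E_\sigma(t_n,\delta)$ for all $\sigma\in T$ and $n\geq0$, then $\Lambda u(z)$ has bounded trajectory.
\end{lemma}

\begin{proof}
Fix a nonzero $v\in L$ and put $f(t)=\height(v(z,t))$. Let $0\leq s\leq\ell$. Between the times $t_n$ and $t_n+s$, each of the $d$ factors of $f$ is multiplied by at least $e^{-s}$. So if $f(t_n)\geq\delta$, then $f(t_n+s)\geq\delta e^{-d\ell}$.

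If instead $f(t_n)<\delta$, then the second inequality of \eqref{eq:E} fails at time $t_n$ for every $\sigma\in T$. At these embeddings the norm of $v(z,t_n)^\sigma$ is attained by the expanding coordinate, and so it is multiplied by exactly $e^s$. Therefore
\[
f(t_n+s)\geq e^{|T|s}e^{-(d-|T|)s}f(t_n)\geq f(t_n).
\]

In both cases $f(t_n+s)\geq\min\{f(t_n),\delta e^{-d\ell}\}$. By induction, $f(t)\geq\min\{f(t_0),\delta e^{-d\ell}\}$ for all $t\geq t_0$. By \eqref{eq:positive} with $h=gu(z)g_{t_0}$, this minimum has a positive lower bound independent of $v$. Lemma \ref{lem:mahler} now shows that the trajectory is bounded for $t\geq t_0$, and the remaining piece is compact.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

Fix $0<\alpha<1/2$ and $0<\beta<1$. The two subintervals of length $\alpha|A_k|$ at the ends of $A_k$ are a distance $(1-2\alpha)|A_k|$ apart. This gives Player B the only move that is needed:
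\begin{itemize}
\item[$(*)$] if any two points of $Y\subset A_k$ are less than $(1-2\alpha)|A_k|$ apart, then $B_k$ can be chosen disjoint from $Y$.
\end{itemize}

Call an interval $I\subset[0,1]$ \emph{good} if there are $T\subset\Sigma$ with $|T|\geq d/2$ and $0<m\leq1$ such that
\begin{equation}\label{eq:good}
|\phi_\sigma(x)-\phi_\sigma(y)|\geq m|x-y|\qquad(x,y\in I,\ \sigma\in T).
\end{equation}
Every sufficiently short interval containing a given point $x_0\notin F$ is good, because the difference quotient $(\phi_\sigma(x)-\phi_\sigma(y))/(x-y)$ tends to $\phi_\sigma'(x_0)$ as $x,y\to x_0$. Player B opens by avoiding the points of $F$, one per round, until Player A's interval is good, and moves arbitrarily if $F$ runs out first. This takes finitely many rounds, since otherwise the intervals would shrink to a point outside $F$ without ever being good. We renumber the rounds so that $A_0$ is good, and fix the corresponding $T$ and $m$.

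Put
\[
\eta=(1-2\alpha)(\alpha\beta)^d,\qquad M=\max_{[0,1]}\|\phi'\|,\qquad R=\frac{2M}{m\eta},\qquad\delta=(2+R)^{-d/2}.
\]
Divide the game into blocks of $d$ rounds. Let $I_n=A_{nd}$ be the interval with which block $n$ begins, and define $t_n>0$ by
\[
2e^{-2t_n}=m\eta|I_n|.
\]
For $\sigma\in T$ consider the set
\[
Y_{n,\sigma}=\{x\in I_n:\phi(x)\in E_\sigma(t_n,\delta)\}.
\]
If $x,y\in Y_{n,\sigma}$, then $\|\phi(x)-\phi(y)\|\leq M|I_n|=Re^{-2t_n}$. Thus \eqref{eq:good} and Lemma \ref{lem:thin} give
\begin{equation}\label{eq:small}
|x-y|<\frac{2e^{-2t_n}}{m}=\eta|I_n|.
\end{equation}
In every round $k$ of the block we have $\eta|I_n|\leq(1-2\alpha)|A_k|$. So by $(*)$, Player B can avoid the at most $d$ sets $Y_{n,\sigma}$ during the block, one per round.

It follows that $\phi(x_\infty)\notin E_\sigma(t_n,\delta)$ for all $\sigma\in T$ and all $n\geq0$. The $t_n$ form an increasing arithmetic progression, so $\Lambda u(\phi(x_\infty))$ has bounded trajectory by Lemma \ref{lem:bounded}. \qed

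\subsection{Proof of Theorem \ref{thm:main2}}

Rescale time so that the weights become $1$ at $\sigma$ and $\lambda\in[0,1]$ at $\sigma'$. Define $v(z,t)$ using this flow, keep the definition \eqref{eq:E} of $E_\sigma(t,\delta)$, and take $T=\{\sigma\}$, which has $d/2$ elements. Nothing changes at $\sigma$. At $\sigma'$, the factor $e^{2t}$ in \eqref{eq:det} improves to $e^{2\lambda t}$, and the factor $e^{-s}$ in the proof of Lemma \ref{lem:bounded} improves to $e^{-\lambda s}$. Hence Lemma \ref{lem:thin} holds for this $\sigma$, and Lemma \ref{lem:bounded} holds for this $T$. The proof in \S\ref{sec:proof1} now applies, with $F$ the zero set of $\phi_\sigma'$ and with $T=\{\sigma\}$ required in the definition of a good interval. \qed

\medskip

If both $\phi_\sigma'$ and $\phi_{\sigma'}'$ have at most countably many zeros, we may intersect over all rational weights, since $\alpha$ does not depend on $\br$. This recovers \cite[Corollary 1.4]{EGL}.

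\subsection{The absolute game}\label{sec:absolute}

In McMullen's game \cite{M} with parameter $0<\beta<1/3$, Player B answers $A_k$ by deleting a closed interval of length at most $\beta|A_k|$. Player A then chooses $A_{k+1}$ in what remains of $A_k$, with $|A_{k+1}|\geq\beta|A_k|$. A set is \emph{absolute winning} if, for every $\beta$, Player B can force $\bigcap_kA_k$ to meet it.

The sets in Theorems \ref{thm:main1} and \ref{thm:main2} have this stronger property. Let Player B use every second round to delete an interval around the midpoint, so that $|A_k|\to0$. The other rounds are used as in \S\ref{sec:proof1}, and the opening again ends with a good interval. After it, take blocks of $2d$ rounds, with $I_n=A_{2nd}$ and $\eta=\beta^{2d}$, and define $R$, $\delta$ and $t_n$ by the same formulas. Throughout block $n$ we have $\eta|I_n|\leq\beta|A_k|$, so by \eqref{eq:small} each $Y_{n,\sigma}$ can be deleted in one of the $d$ available moves. Finally,
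\[
\tfrac d2\log2\leq t_{n+1}-t_n\leq d\log(1/\beta),
\]
so Lemma \ref{lem:bounded} applies as before.

\end{document}
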